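\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\C{{\cal C}}
\def\S{{\cal S}}
\def\F{{\cal F}}
\def\U{{\cal U}}
\def\bfu{{\bf u}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\bfq{{\bf q}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\div{\operatorname{div}}
\def\endproof{\hfill$\square$\goodbreak}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Generic Blow-up in 2D Pressureless Flow:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Bressan, Chen and Huang proved that, for an open dense set of
$\C^3$ initial velocities of a planar pressureless gas, the blow-up set is a
surface on which time has finitely many critical points. These are
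nondegenerate, and at each of them only one eigenvalue of the deformation
matrix vanishes. We give a short proof of the full theorem. In complex
notation, one quadratic polynomial serves as a perturbation at all points at
once, and good coefficients are found among the regular values of an explicit
map. The only tools are the implicit function theorem and Sard's theorem in
equal dimensions.

\medskip
{\bf Key words:} Pressureless gases; generic blow-up; Sard's theorem;
tangent complex lines.

\section{Introduction}
\label{s:1}

The density $\rho$ and the velocity $\bfv$ of a planar gas without pressure
evolve according to
\begin{equation}\label{gas}
\rho_t+\div(\rho\bfv)~=~0,\qquad\quad
(\rho\bfv)_t+\div(\rho\bfv\otimes\bfv)~=~0,
\end{equation}
\begin{equation}\label{data}
\rho(0,x)~=~\bar\rho(x),\qquad\quad \bfv(0,x)~=~\bfw(x).
\end{equation}
In a smooth solution with positive density, the particle starting at $x$ moves
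along the line $x+t\bfw(x)$, where the density equals
$\bar\rho(x)/\det(I+tD\bfw(x))$. The loss of regularity is thus governed by the
zeros $(t,x)$ of this determinant, which form the {\it blow-up set}.

Initial velocities will be taken in the Banach space
$\C^3_0=\C^3_0(\R^2;\R^2)$. It consists of the vector fields which are bounded
and continuous together with their derivatives up to order three, and satisfy
$D\bfw(x)\to0$ as $|x|\to\infty$. Its norm is the usual $\C^3$ norm.

Bressan, Chen and Huang \cite[Theorem~5.1]{BCH} described the blow-up set for
an open dense set of $\bfw\in\C^3_0$. Their result is restated below as
Theorem~\ref{t:main}. The original proof uses four families of local
perturbations, one after the other. Each of the first three is patched over a
finite covering and inserted in the transversality theorem. In this way the
zero matrix is excluded, then the blow-up set becomes a surface, and then the
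critical points of time become nondegenerate. The fourth family separates the
eigenvalues without moving these critical points.

The proof in this note rests on two observations.
\begin{itemize}
\item[(i)] The condition reached at the third stage, called {\bf (P)} in
\cite{BCH}, implies every conclusion of the theorem by itself.
\item[(ii)] This condition can be achieved directly, on the whole plane, by
adding to $\bfw$ a polynomial $\frac12az^2+ibz+c\bar z$, where $z=x_1+ix_2$.
Indeed, the equations for a critical point can be solved explicitly for the
coefficients $a,b$.
\end{itemize}
As a result we need no coverings, no manifolds of matrices, no transversality
theorem, and no separate treatment of the eigenvalues.

Section~\ref{s:2} introduces the nondegeneracy condition.
Section~\ref{s:3} contains the perturbation lemma, and the theorem is proved in
Section~\ref{s:4}.

The closest earlier work is \cite{BCH} itself. From it we keep the condition
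{\bf (P)}, the use of compactness to prove that it is open, and the way it
yields finitely many critical points with invertible Hessian. The other theorem
in \cite{BCH}, on analytic singular curves, is a direct application of the
Cauchy--Kovalevskaya theorem and is not discussed here. Solutions are continued
past the first blow-up in \cite{BCH2}. Recently, Chen, El-Katri and Huang
\cite{CEH} extended the scheme of successive local perturbations to three space
dimensions. Our argument is specific to the plane.

The model for Section~\ref{s:3} is the classical proof that $F(x)-a\cdot x$ is
a Morse function whenever $a$ is a regular value of $\nabla F$; see
\cite[Chapter~1]{GP}. The role of the gradient is played by the map sending a
point of a real hypersurface in $\CC^2$ to its tangent complex line. This map is
familiar from projective duality in complex analysis \cite{B}. Complex
coordinates appear in \cite{KO} in connection with special pressureless flows,
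and deformations of complex polynomials by multiples of $\bar z$ are studied in
\cite{I}. For maps of the plane, it is also well known that rank zero cannot
occur at a regular zero of the Jacobian determinant; see for example \cite{KS}.

\section{The blow-up set}
\label{s:2}

We use $s=1/t$ in place of time. To a $\C^3$ vector field $\bfw$ we associate
\begin{equation}\label{pdef}
p(s,x)~\doteq~\det\bigl(sI+D\bfw(x)\bigr),\qquad\quad
\Psi~\doteq~(p,\,p_{x_1},\,p_{x_2}).
\end{equation}
We write $p^{\bfw},\Psi^{\bfw}$ when the field needs to be specified. The
function $p$ is of class $\C^2$, and
\begin{equation}\label{trace}
\det\bigl(I+tD\bfw(x)\bigr)~=~t^2\,p(1/t,x),\qquad\quad
p_s(s,x)~=~\tr\bigl(sI+D\bfw(x)\bigr).
\end{equation}
Call a zero of $\Psi$ {\it nondegenerate} if the $3\times3$ Jacobian matrix
$D\Psi$, taken w.r.t.~$(s,x_1,x_2)$, is invertible there. At any zero of
$\Psi$ the first row of this matrix is $(p_s,0,0)$, hence
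\begin{equation}\label{factor}
\det D\Psi~=~p_s\cdot\det D_x^2p\,.
\end{equation}
The first factor in (\ref{factor}) will provide the nonzero eigenvalue, and the
second the invertible Hessian.

\section{Quadratic perturbations}
\label{s:3}

Let $X$ be an $n$-dimensional $\C^1$ submanifold of a Euclidean space, and let
$G:X\to\R^n$ be a $\C^1$ map. A point $y\in\R^n$ is a {\it regular value} of
$G$ if $dG:T_xX\to\R^n$ is invertible at every $x\in G^{-1}(y)$. We shall use
the following case of the theorem in \cite{S}.

\medskip
{\bf Sard's Theorem.} {\it In this setting, almost every $y\in\R^n$ is a
regular value of $G$.}
\medskip

Identify $\R^2$ with $\CC$, writing $z=x_1+ix_2$ and $\bfw=w_1+iw_2$. Complex
subscripts denote the Wirtinger derivatives, for example
$\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\partial_{\bar z}=\frac12(\partial_{x_1}+i\partial_{x_2})$. Then $D\bfw$ is
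the real linear map $\xi\mapsto \bfw_z\,\xi+\bfw_{\bar z}\,\bar\xi$. Since
$\xi\mapsto\alpha\xi+\beta\bar\xi$ has determinant $|\alpha|^2-|\beta|^2$, we
have
\begin{equation}\label{cdet}
p^{\bfw}(s,z)~=~|s+\bfw_z|^2-|\bfw_{\bar z}|^2.
\end{equation}
Our perturbations are the polynomials
\begin{equation}\label{qdef}
\bfq(z)~\doteq~\frac a2\,z^2+ibz+c\bar z,\qquad\quad a,c\in\CC,\quad b\in\R.
\end{equation}

\begin{lemma}\label{l:pert}
Let $\bfw$ be a $\C^3$ vector field on an open set $V\subseteq\R^2$. For almost
every $c\in\CC$ the following holds: for almost every $(a,b)\in\CC\times\R$,
all zeros of $\Psi^{\bfw+\bfq}$ in $\R\times V$ are nondegenerate.
\end{lemma}

{\bf Proof.} {\bf 1.} By Sard's theorem, for almost every $c$ the number $-c$
is a regular value of $\bfw_{\bar z}:V\to\CC$. Fix such a $c$, and consider the
$\C^2$ functions
$$
f\doteq\bfw_z,\qquad g\doteq\bfw_{\bar z}+c,\qquad
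P(z,\zeta)\doteq|\zeta+f(z)|^2-|g(z)|^2,
$$
where $(z,\zeta)\in V\times\CC$. The zeros of $g$ are isolated, so they form an
at most countable set $Z$.

Given $(a,b)$, write $p=p^{\bfw+\bfq}$ and $\Psi=\Psi^{\bfw+\bfq}$, and
introduce the injective affine map
$$
L(s,z)~\doteq~(z,\;s+az+ib).
$$
Its second component is holomorphic in $z$. Hence (\ref{cdet}) and the chain
rule give
\begin{equation}\label{chain}
p~=~P\circ L,\qquad\quad p_z~=~(P_z+aP_\zeta)\circ L.
\end{equation}

\medskip
{\bf 2.} Let $\Omega\subseteq V\times\CC$ be the open set where
$P_\zeta=\overline{\zeta+f(z)}$ does not vanish. By the implicit function
theorem,
$$
H~\doteq~\bigl\{(z,\zeta)\in\Omega\,;~P(z,\zeta)=0\bigr\}
$$
is a $\C^2$ manifold of real dimension 3, with tangent spaces $\ker dP$. On
$\Omega$ define the $\C^1$ maps
\begin{equation}\label{Gdef}
m~\doteq~-\frac{P_z}{P_\zeta}\,,\qquad\quad
\Gamma~\doteq~\bigl(m,\;\Im(\zeta-mz)\bigr)~\in~\CC\times\R.
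\end{equation}
(At a point of $H$, the tangent complex line has slope $m$ and intercept
$\zeta-mz$.) Neither $H$ nor $\Gamma$ depends on $a,b$. Almost every pair
$(a,b)$ satisfies the two conditions
\begin{itemize}
\item[{\bf (C1)}] {\it $(a,b)$ is a regular value of the restriction
$\Gamma|_H$.}
\item[{\bf (C2)}] {\it $b+\Im\bigl(az+f(z)\bigr)\neq0$ for every $z\in Z$.}
\end{itemize}
Indeed, Sard's theorem applies to $\Gamma|_H$, while {\bf (C2)} removes at most
countably many planes from $\CC\times\R$.

\medskip
{\bf 3.} Fix such a pair, and let $(s_0,z_0)$ be a zero of $\Psi$. The point
$(z_0,\zeta_0)\doteq L(s_0,z_0)$ satisfies $|\zeta_0+f(z_0)|=|g(z_0)|$. If both
sides were zero, we would have $z_0\in Z$ and $\Im(\zeta_0+f(z_0))=0$, contrary
to {\bf (C2)}. Therefore $(z_0,\zeta_0)\in H$.

Near $(s_0,z_0)$ we can thus define $h\doteq p_z/(P_\zeta\circ L)$. By
(\ref{chain}) we have $m\circ L=a-h$, and consequently
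\begin{equation}\label{key}
\Gamma\circ L~=~\bigl(a-h,\;b+\Im(hz)\bigr).
\end{equation}
Since $h(s_0,z_0)=0$, this shows that $\Gamma(z_0,\zeta_0)=(a,b)$.

Now let $\xi\in\ker D\Psi(s_0,z_0)$. At this point $dp(\xi)=0$, $dp_z(\xi)=0$
and $p_z=0$, hence also $dh(\xi)=0$. The vector $\eta\doteq dL(\xi)$ is tangent
to $H$, because $dP(\eta)=dp(\xi)=0$. Moreover, differentiating (\ref{key})
gives $d\Gamma(\eta)=0$. By {\bf (C1)} we conclude that $\eta=0$. Since $dL$ is
injective, $\xi=0$.
\endproof

\section{Generic structure of the blow-up set}
\label{s:4}

We can now prove the theorem of \cite{BCH}. The statement below also includes
the conclusions of Lemma~5.2 in that paper.

\begin{theorem}\label{t:main}
Let $T>0$. There is an open dense subset $\F$ of $\C^3_0(\R^2;\R^2)$ whose
elements $\bfw$ have the following properties.
\begin{itemize}
\item[(i)] The matrix $I+tD\bfw(x)$ is nonzero for all
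$(t,x)\in[0,T]\times\R^2$, and
$$
\S_1~\doteq~\bigl\{(t,x)\in[0,T[\,\times\R^2\,;~~
\rank\bigl(I+tD\bfw(x)\bigr)=1\bigr\}
$$
is a 2-dimensional embedded manifold of class $\C^2$ (possibly empty).
\item[(ii)] The points of $\S_1$ whose tangent plane is perpendicular to the
$t$-axis form a finite set $\{(\tau_k,y_k)\,;~1\leq k\leq N\}$.
\item[(iii)] Near each $(\tau_k,y_k)$, the set $\S_1$ is the graph of a $\C^2$
function $t=\tau(x)$, and the Hessian matrix $D^2\tau(y_k)$ has rank 2.
\item[(iv)] Each matrix $I+\tau_kD\bfw(y_k)$ has a nonzero eigenvalue.
\end{itemize}
\end{theorem}

{\bf Proof.} Define
\begin{equation}\label{Fdef}
\F~\doteq~\bigl\{\bfw\in\C^3_0\,;~~\hbox{every zero $(s,x)$ of $\Psi^{\bfw}$
with $s\geq1/T$ is nondegenerate}\bigr\}.
\end{equation}

{\bf 1.} We first locate the relevant zeros. Given $\bfw\in\C^3_0$, choose
$R>0$ so that the operator norm of $D\bfw$ satisfies $|D\bfw(x)|\leq1/(2T)$ for
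$|x|\geq R$. Set $M\doteq 1/T+\sup|D\bfw|$, and consider the neighborhood
$$
\U~\doteq~\bigl\{\bfu\in\C^3_0\,;~~\sup|D\bfu-D\bfw|<1/(2T)\bigr\}.
$$
Let $\bfu\in\U$, and assume $p^{\bfu}(s,x)=0$ with $s\geq1/T$. Then $-s$ is an
eigenvalue of $D\bfu(x)$, so $1/T\leq s\leq|D\bfu(x)|$. This forces $|x|<R$ and
$s\leq M$. In particular, $(s,x)$ lies in the compact set
$$
K~\doteq~[1/T,\,M]\times\{|x|\leq R\}.
$$

\medskip
{\bf 2.} The set $\F$ is open. Indeed, by step {\bf 1}, a field $\bfu\in\U$
lies in $\F$ if and only if the continuous function
$|\Psi^{\bfu}|+|\det D\Psi^{\bfu}|$ has a positive minimum on $K$. The entries
of $\Psi^{\bfu}$ and $D\Psi^{\bfu}$ are polynomials in $s$ and in the
derivatives of $\bfu$ of order at most three. Hence this minimum depends
continuously on $\bfu$ in the $\C^3$ norm.

\medskip
{\bf 3.} The set $\F$ is dense. With $\bfw$ and $R$ as in step {\bf 1}, fix
$\chi\in\C^\infty_c(\R^2)$ such that $\chi(x)=1$ for $|x|\leq R$. The
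coefficients $a,b,c$ provided by Lemma~\ref{l:pert}, with $V=\R^2$, can be
taken arbitrarily small. Then $\bfu\doteq\bfw+\chi\bfq$ belongs to $\U$ and is
as close to $\bfw$ as we wish in the $\C^3$ norm. All zeros of $\Psi^{\bfu}$
with $s\geq1/T$ lie in the open set $\{|x|<R\}$, where $\bfu=\bfw+\bfq$. By the
lemma they are nondegenerate, so $\bfu\in\F$.

\medskip
{\bf 4.} From now on let $\bfw\in\F$. At a zero of $p$ with $s\geq1/T$, either
$\nabla_xp\neq0$, or else $\Psi=0$ and then $p_s\neq0$ by (\ref{factor}). In
both cases $dp\neq0$. This rules out $sI+D\bfw(x)={\bf 0}$: the determinant is
a quadratic form on $2\times2$ matrices, so its differential vanishes at the
zero matrix. Since $I+tD\bfw=I$ at $t=0$, it follows that $I+tD\bfw$ is nonzero
on $[0,T]\times\R^2$, and that
$$
\S_1~=~\bigl\{(t,x)\,;~~0<t<T,~~p(1/t,x)=0\bigr\}
$$
is a regular level set of a $\C^2$ function. This proves (i).

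\medskip
{\bf 5.} A normal vector to $\S_1$ is $(-p_s/t^2,\,\nabla_xp)$. It is parallel
to the $t$-axis precisely when $\Psi(1/t,x)=0$. The zeros of $\Psi$ in $K$ form
a compact set, and each of them is isolated by the inverse function theorem.
Their number is thus finite, which proves (ii).

At each point $(1/\tau_k,y_k)$ both factors in (\ref{factor}) are nonzero.
Since $p_s\neq0$, the equation $p(1/\tau(x),x)=0$ locally defines a $\C^2$
function $\tau$, with $\tau(y_k)=\tau_k$ and $\nabla\tau(y_k)=0$.
Differentiating this equation twice, we find
$$
D^2\tau(y_k)~=~\frac{\tau_k^2}{p_s}\,D_x^2p\,,
$$
where the right hand side is evaluated at $(1/\tau_k,y_k)$. This matrix is
invertible, which proves (iii).

Finally, the eigenvalues of the singular $2\times 2$ matrix
$I+\tau_kD\bfw(y_k)$ are zero and its trace. By (\ref{trace}), the trace equals
$\tau_k\,p_s(1/\tau_k,y_k)\neq0$. This proves (iv).
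\endproof

\begin{remark}{\rm
Lemma~\ref{l:pert} involves no cutoff. If $\bfw$ is real analytic on $V$, then
so is the nondegenerate field $\bfw+\bfq$. The lemma thus applies within the
class of local analytic data for which singular curves are constructed in
\cite{BCH,BCH2}.}
\end{remark}

\end{document}
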